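\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\lc}[1]{[\![#1]\!]}
\newcommand{\mg}{\mathfrak g}
\newcommand{\mm}{\mathfrak m}
\newcommand{\mb}{\mathfrak b}
\newcommand{\Mlt}{\mathrm{Mlt}}

\title{The Coclass Theorems for Moufang Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the five coclass conjectures of Leedham-Green and Newman for Moufang loops, for every prime. A finite Moufang $p$-loop of coclass $r$ has a normal subgroup of class at most two, abelian if $p=2$, whose index is bounded in terms of $p$ and $r$. There are only finitely many infinite pro-$p$ Moufang loops of coclass $r$. For odd $p$, the order of the associator subloop and the index of the nucleus are bounded as well. This fails for $p=2$, but it holds for a subloop containing the Frattini subloop.
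\end{abstract}

\section{Introduction}

\subsection{Mathematical background}

A \emph{loop} is a set $Q$ with a multiplication and an identity element in which the translations $L_x:y\mapsto xy$ and $R_x:y\mapsto yx$ are bijective. It is \emph{Moufang} if $(xy)(zx)=x((yz)x)$ holds. By Moufang's theorems, any two elements then generate a group (\emph{diassociativity}), and so do any three elements that associate. Our general reference is Bruck (1971).

Maps act on the right. The translations generate the \emph{multiplication group} $\Mlt(Q)$. The stabilizer of $1$ consists of the \emph{inner mappings}, and is generated by
\[
T_x=L_x^{-1}R_x,\qquad R_{x,y}=R_xR_yR_{xy}^{-1},\qquad L_{x,y}=L_xL_yL_{yx}^{-1}.
\]
The \emph{commutator} and the \emph{associator} are defined by $xy=(yx)\lc{x,y}$ and $(xy)z=(x(yz))(x,y,z)$. The \emph{nucleus} $N(Q)$ consists of the elements that associate with all pairs. The \emph{associator subloop} $A(Q)$ is the smallest normal subloop whose quotient is a group, and $\Phi(Q)$ is the Frattini subloop.

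For a normal subloop $K$, let $[K,Q]$ be the normal subloop generated by all $\lc{v,x}$ and $(v,x,y)$ with $v\in K$. The \emph{lower central series} $\gamma_i=\gamma_i(Q)$ is given by $\gamma_1=Q$ and $\gamma_{i+1}=[\gamma_i,Q]$.

A Moufang loop of order $p^n$ is centrally nilpotent (Glauberman, 1968; Glauberman and Wright, 1968), and its multiplication group is a $p$-group (Bruck, 1971, Chapter VI). If its class is $c$, its \emph{coclass} is $n-c$. We will often use two elementary facts about such a loop $Q$.

\begin{itemize}
\item[(C1)] Suppose that $Q$ has coclass at most $r$. Then every central series has at least $n-r$ nontrivial factors. Hence a section covered by $k$ consecutive factors of a central series has order at most $p^{k+r}$. Moreover, all quotients of $Q$ have coclass at most $r$, at most $r$ of the factors $\gamma_i/\gamma_{i+1}$ have order greater than $p$, and $Q$ can be generated by $r+1$ elements.
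\item[(C2)] Let $K\le V$ be normal subloops with $|V:[V,Q]|=p$. Then $K=V$ or $K\le[V,Q]$. Indeed, if $K\not\le[V,Q]$ then $V/K=[V/K,Q/K]$, so $V/K$ is trivial.
\end{itemize}

A \emph{pro-$p$ Moufang loop of coclass at most $r$} is an inverse limit, along epimorphisms, of finite Moufang $p$-loops of coclass at most $r$.

\subsection{Historical background}

Moufang $p$-loops have mostly been classified one order at a time. Chein (1978) dealt with the orders below $64$. Nagy and Vojt\v{e}chovsk\'y (2007) constructed the loops of orders $64$ and $81$ by central extensions, and Slattery and Zenisek (2012) reached the order $243$. The order $p^5$ with $p\ge5$ is due to Nagy and Valsecchi (2007). O'Brien and Vojt\v{e}chovsk\'y (2017) enumerated code loops up to order $512$.

For groups, Leedham-Green and Newman (1980) proposed to fix the coclass instead of the order. They made five conjectures:
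\begin{itemize}
\item[(A)] a $p$-group of coclass $r$ has a normal subgroup of class at most two and of index bounded in terms of $p$ and $r$;
\item[(B)] its derived length is bounded in terms of $p$ and $r$;
\item[(C)] pro-$p$ groups of finite coclass are solvable;
\item[(D)] there are finitely many infinite pro-$p$ groups of coclass $r$;
\item[(E)] there are finitely many solvable infinite pro-$p$ groups of coclass $r$.
\end{itemize}
All five are now theorems. We need the following form of the result; see also Leedham-Green and McKay (2002, Chapter 6).

\begin{thm}[Leedham-Green, 1994; Shalev, 1994]\label{Th:Groups}
Given $p$ and $r$, there is an integer $s$ such that the following holds for every finite $p$-group $P$ of coclass at most $r$. The subgroup $\gamma_s(P)$ has class at most two, and is abelian if $p=2$. Every nontrivial normal subgroup $K$ of $P$ contained in $\gamma_s(P)$ satisfies $|K:[K,P]|=p$.
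\end{thm}

We know of no earlier work on coclass for nonassociative loops. Theorem \ref{Th:Groups} does not apply directly to the multiplication group, whose coclass is unbounded even when $Q$ runs through the dihedral $2$-groups.

The method closest to ours is that of Grishkov, Sabinina and Zelmanov (2020). Following Grishkov (2003), they pass from a Moufang loop to a graded Lie algebra with triality and then to a Malcev algebra, assuming $p>3$. We make a similar passage over $\mathbb Z$, keeping the associator as a separate operation in order to include $p=2$ and $p=3$.

\subsection{Main result}

\begin{thm}\label{Th:Main}
Given a prime $p$ and an integer $r\ge1$, there is an integer $f=f(p,r)$ such that every finite Moufang $p$-loop $Q$ of coclass at most $r$ has the following properties.
\begin{enumerate}
\item[(i)] $|\gamma_i:\gamma_{i+1}|\le p$ for all $i\ge f$.
\item[(ii)] $\gamma_f$ is a group of class at most two, abelian if $p=2$, and its index is at most $p^{f+r}$.
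\item[(iii)] There is a normal subloop $Q^\circ\ge\Phi(Q)$ of coclass at most $f$ with $|A(Q^\circ)|\le p^f$ and $\gamma_f\le N(Q^\circ)$. If $p$ is odd, one can take $Q^\circ=Q$.
\end{enumerate}
\end{thm}

\begin{thm}\label{Th:Pro}
Given $p$ and $r$, there are only finitely many infinite pro-$p$ Moufang loops of coclass at most $r$, up to isomorphism. Each has an open normal subgroup isomorphic to $\mathbb Z_p^e$ for some $e$. For odd $p$, the pro-$p$ Moufang loops of finite coclass are precisely the closed subdirect products of a pro-$p$ group of finite coclass and a finite Moufang $p$-loop.
\end{thm}

Thus (A) and (B) hold for Moufang loops by Theorem \ref{Th:Main}(ii), and (C), (D), (E) hold by Theorem \ref{Th:Pro}. Part (iii) says that, for odd $p$, a Moufang $p$-loop of given coclass becomes a group after factoring out a subloop of bounded order. This is false for $p=2$; see Remark \ref{Rm:Chein}.

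The proof runs as follows. Section \ref{Sc:Graded} attaches a graded algebra to a Moufang loop and establishes its identities. One of them moves a commutator from one argument of an associator to another. Where the factors of the filtration have order $p$, we can therefore bring two arguments to the same depth, and the associator vanishes (Section \ref{Sc:Weight}).

By (C1), there is a long interval of lower central factors of order $p$ at bounded depth. Section \ref{Sc:Narrow} shows that in such an interval either commutators or associators are responsible for every step. In the first case a large quotient of $Q$ has a nucleus of bounded index. Theorem \ref{Th:Groups} then applies to its group of left translations and lets us prolong the interval indefinitely. The second case occurs only for $p=2$, and Section \ref{Sc:Two} reduces it to the first by passing to a subloop.

\section{The graded algebra of a Moufang loop}\label{Sc:Graded}

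\subsection{Groups with triality}

Let $S=\langle\sigma,\rho\mid\sigma^2=\rho^3=(\sigma\rho)^2=1\rangle$ act on a group $G$. We write $[g,h]=g^{-1}h^{-1}gh$ and $\tau=\sigma\rho$. The group $G$ has \emph{triality} if $xx^\rho x^{\rho^2}=1$ for every $x$ in
\[
Q=\{g^{-1}g^\sigma;\ g\in G\}.
\]
Equivalently, $(\sigma^g\tau)^3=1$ in $G\rtimes S$ for all $g\in G$ (cf.\ Liebeck, 1987). In that case $Q$ is a Moufang loop under $x\cdot y=x^{-\rho}yx^{-\rho^2}$.

Every Moufang loop arises in this way, and we may assume that $Q\cup Q^\rho$ generates $G$ (Glauberman, 1968; Doro, 1978). The following facts can be found in Grishkov and Zavarnitsine (2015, Lemmas 1--3 and 5). Here $x,y\in Q$.

\begin{itemize}
\item[(T1)] The elements $x$, $x^\rho$, $x^{\rho^2}$ commute, and $x^\sigma=x^{-1}$.
\item[(T2)] $G$ acts on $Q$ by $z\mapsto g^{-1}zg^\sigma$. The elements $x$, $x^\rho$, $x^{\rho^2}$ act as $L_x^{-1}R_x^{-1}$, $L_x$, $R_x$. The stabilizer of $1$ is $C_G(\sigma)$, and it acts by conjugation.
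\item[(T3)] The elements $t_x=x^{-\rho}x^{\rho^2}$ and $\mu(x,y)=[x^\rho,y^{-\rho^2}]$ lie in $C_G(\sigma)$ and act as $T_x$ and $R_{x,y}$. Moreover, $L_{x,y}=R_{x^{-1},y^{-1}}$.
\end{itemize}

Let $G_n$ be the lower central series of $G$, and put $Q_n=Q\cap G_n$. This is a normal subloop. Since $x=g^{-1}g^\sigma$ for $g=x^{\rho^2}$, it is also the orbit of $1$ under $G_n$, that is, under $\gamma_n(\Mlt(Q))$. So the series $Q_n$ does not depend on $G$ and is preserved by epimorphisms. It is the lower central series if $Q$ is a group, and it reaches $1$ if $Q$ is a finite $p$-loop.

Let $\mg=\bigoplus\mg_n$, with $\mg_n=G_n/G_{n+1}$, be the graded Lie ring of $G$. We call the image of an element of $G_n$ in $\mg_n$ its \emph{leading term}. For $x,y\in Q_n$ we have $x\cdot y\equiv xy\pmod{G_{2n}}$. Hence $Q_n/Q_{n+1}$ can be identified with $\mm_n=\mg_n(1-\sigma)$. Put $\mm=\bigoplus\mm_n$. Elements of $\mm$ will always be homogeneous, and we use the same letter for an element of $Q_n$ and its leading term.

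Write $u'=u\rho$ and $u''=u\rho^2$ for $u\in\mg$. For $x\in\mm$ we have $x+x'+x''=0$, $x\sigma=-x$ and $x'\sigma=-x''$. For $x,y,z\in\mm$ define
\[
D(x,y)=[x',y''],\qquad x*y=[x,y''-y'],\qquad J(x,y,z)=[x,D(y,z)].
\]
The leading term of $\mu(x,y)$ is $-D(x,y)$. So $D(x,y)$ is fixed by $\sigma$, which means that $D(x,y)=[x'',y']$. Thus $D$ is skew-symmetric, and $D(x,x)=0$ by (T1). With $D=D(x,y)$ we get
\begin{equation}\label{Eq:Basic}
\begin{gathered}
x*y=D'-D'',\qquad D=D'+(x*y)''=D''-(x*y)',\\
[x,y]=-D'-D''=-2D+(x*y)''-(x*y)'.
\end{gathered}
\end{equation}
The two expressions for $D$ yield
\begin{equation}\label{Eq:Action}
\begin{aligned}
[x',D(y,z)]&=J(x,y,z)'+D(x,y*z),\\
[x'',D(y,z)]&=J(x,y,z)''-D(x,y*z).
\end{aligned}
\end{equation}

\begin{lem}\label{Lm:Leading}
Let $x\in Q_a$, $y\in Q_b$ and $z\in Q_c$. Then $\lc{x,y}\in Q_{a+b}$ has leading term $x*y$, and $(x,y,z)\in Q_{a+b+c}$ has leading term $-J(x,y,z)$. The map $J$ is alternating.
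\end{lem}
\begin{proof}
For $h\in C_G(\sigma)$, (T1) gives
\begin{equation}\label{Eq:Move}
x^{-1}\cdot x^h=x^\rho x^hx^{\rho^2}=[x,h]^{x^{\rho^2}}.
\end{equation}
In particular, inner mappings act trivially on each $Q_n/Q_{n+1}$, so the series $Q_n$ is central. Taking $h=t_y$ gives the claim about commutators.

Taking $h=\mu(y,z)$ and using $(x\cdot y)\cdot z=xR_{y,z}\cdot(y\cdot z)$ gives the claim about associators. From $x\cdot(y\cdot z)=(x\cdot y)\cdot zL_{y,x}$ and (T3), the same leading term is $-J(z,x,y)$. So $J$ is cyclically symmetric, and it is alternating in its last two arguments.
\end{proof}

\subsection{Identities}

In characteristic other than $2$ and $3$, identities (a)--(d) below are familiar from Malcev algebras (Sagle, 1961). To obtain (d) and (e) in all characteristics we use a commutation property of the kind studied by Sidki (1980).

\begin{lem}\label{Lm:Weak}
Let $x,y\in Q$, and let $g\in G_i$ and $h\in G_j$ lie in the subgroup of $G$ generated by $x$ and $y$. Denote their leading terms by $\bar g$ and $\bar h$. Then, for every $z\in\mm$, the element
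\[
[\bar g,[\bar h\tau,z'']]+[\bar h,[\bar g\tau,z'']]
\]
is fixed by $\sigma$.
\end{lem}
\begin{proof}
We first show that $\kappa(\tau)=[g,h^\tau][h,g^\tau]$ is fixed by $\sigma$. Let $H$ be the subgroup of the loop $Q$ generated by $x$ and $y$. By (T2), $x$ acts on $H$ as $L_x^{-1}R_x^{-1}$, while $x^\tau=x^{-\rho}$ acts as $L_x^{-1}$. The same holds for $y$.

Write $g$ and $h$ as words in $x,y$, and let $u$ and $w$ be the values of these words in $H$. Left and right translations of $H$ commute. So $[g,h^\tau]$ and $[h,g^\tau]$ act on $H$ as left translations by $[u,w]^{-1}$ and $[w,u]^{-1}$. Their product fixes $1$, as required.

Now let $z\in Q_c$. The involution $\tau^z=\tau z^{-\rho^2}$ also satisfies $(\sigma^k\tau^z)^3=1$ for all $k\in G$. So $\langle\sigma,\tau^z\rangle$ is another triality on $G$, with the same set $Q$. By the first part, $\kappa(\tau^z)$ is fixed by $\sigma$ too.

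We have $h^{\tau^z}=h^\tau[h^\tau,z^{-\rho^2}]$, and similarly for $g$. Therefore
\[
\kappa(\tau^z)\equiv[g,[h^\tau,z^{-\rho^2}]]\,[h,[g^\tau,z^{-\rho^2}]]\,\kappa(\tau)\pmod{G_{i+j+c+1}},
\]
and the lemma follows.
\end{proof}

\begin{lem}\label{Lm:Id}
The following identities hold in $\mm$:
\begin{enumerate}
\item[(a)] $J(w,x,y*z)+J(w,y,z*x)+J(w,z,x*y)=2\,w*J(x,y,z)$;
\item[(b)] $x*(y*z)+y*(z*x)+z*(x*y)=6J(x,y,z)$;
\item[(c)] $J(w*x,y,z)=J(w,y,z)*x+w*J(x,y,z)-2J(w,x,y*z)$;
\item[(d)] $J(x,y,z*x)=J(x,y*x,z)=-J(x,y,z)*x$;
\item[(e)] $4\,u*(x*y)=8J(u,x,y)$ for $u=J(x,y,z)$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $u=J(x,y,z)$ and $e=[[x',y'],z'']$. Since $[x',y']=-D(x,y)-D(x,y)''$, formula (\ref{Eq:Action}) gives
\[
e=2u''-D(z,x*y).
\]
The Jacobi identity and (\ref{Eq:Action}) give $e=2u'+D(x,y*z)+D(y,z*x)$. Hence
\[
D(x,y*z)+D(y,z*x)+D(z,x*y)=2(u''-u').
\]
Bracketing with $w$ yields (a), and applying $\rho-\rho^2$ yields (b). Identity (c) is the Jacobi identity for $w$, $x''-x'$ and $D(y,z)$, combined with (\ref{Eq:Action}).

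Let $\alpha=J(x,y,z*x)$, $\beta=J(x,y*x,z)$ and $\delta=u*x$. Identity (a) with $w=x$ says that $\alpha+\beta=-2\delta$. Identity (c), applied to $J(z*x,x,y)$, says that $\alpha=\delta+2\beta$. Thus $3(\beta+\delta)=0$.

Next apply Lemma \ref{Lm:Weak} with $g=[x,y]$ and $h=x$. The first summand, $-[[x,y],D(x,z)]$, is fixed by $\sigma$. So the second summand $[x,e]$ is fixed as well, that is,
\[
0=[x,e+e\sigma]=2\,x*u-2J(x,z,x*y)=-2(\beta+\delta).
\]
Hence $\beta=-\delta$ and $\alpha=\beta$, which is (d).

Finally, Lemma \ref{Lm:Weak} with $g=h=[x,y]$ gives $0=2[[x,y],e-e\sigma]=4[u,[x,y]]$. By (\ref{Eq:Basic}), this is (e).
\end{proof}

\subsection{Spanning sets}

A \emph{word} is obtained from an element of $\mm_1$ by repeatedly applying operators $u\mapsto u*x$ and $u\mapsto J(u,x,y)$ with $x,y\in\mm_1$. A \emph{monomial} is a word formed with operators of the first kind only. Let $\mb$ be the span of the words in which $J$ is used at least once. Unbracketed $*$-products are left-normed.

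\begin{lem}\label{Lm:Span}
\begin{enumerate}
\item[(i)] The words span $\mm$, and $\mg=\mm+\mm'+D(\mm,\mm_1)$.
\item[(ii)] $\mb$ contains $\mb*\mm$ and $J(\mm,\mm,\mm)$.
\item[(iii)] Suppose that $\mm_1$ is generated by $d$ elements, and let $p$ be a prime. Then $\mb/p\mb$ is spanned by the elements $J(x,u,v)*w_1*\cdots*w_l$ with $x,w_1,\dots,w_l\in\mm_1$ and $0\le l<d$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $B$ be a graded subgroup of $\mm$ closed under both kinds of operators, and put $I=B+B'+D(B,\mm_1)$. By (\ref{Eq:Basic}), $I$ is $\rho$-invariant and $[I,\mm_1]\le I$. Since $\mm_1+\mm_1'$ generates $\mg$, $I$ is an ideal. We have $I(1-\sigma)\le B$, and $u=-u'(1-\sigma)$ for $u\in\mm$. Hence $I\cap\mm=B$.

If $B$ is the span of all words then $I=\mg$, which proves (i). Taking $B=\mb$ shows that $\mb$ contains $\mb*\mm$ and $J(\mb,\mm,\mm)$.

By Lemma \ref{Lm:Id}(a),
\[
J(u,v,s*x)=-J(u,s,x*v)-J(u,x,v*s)+2\,u*J(v,s,x).
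\]
Induction on the degree of a monomial $s$ therefore gives
\begin{equation}\label{Eq:Reduce}
J(u,v,s)\in J(u,\mm,\mm_1)+2\,u*J(\mm,\mm,\mm).
\end{equation}
We prove (ii) by induction on the total degree, so the last summand may be assumed to lie in $\mb$. Since $\mm$ is spanned by $\mb$ and the monomials, $J(u,\mm,\mm)\le J(u,\mm,\mm_1)+\mb$. Apply this twice, the second time with $u\in\mm_1$. It follows that $J(\mm,\mm,\mm)\le J(\mm_1,\mm,\mm_1)+\mb=\mb$.

The elements in (iii) span $\mb$ if $l$ is unrestricted. For odd $p$, Lemma \ref{Lm:Id}(a) shows that $l=0$ suffices modulo $p\mb$.

Let $p=2$ and work modulo $2\mb$. By Lemma \ref{Lm:Id}(b), the product of two monomials is a sum of monomials. Let $P_l$ be the span of all
\[
J(s_0,u,v)*s_1*\cdots*s_k,\qquad k\le l,
\]
where the $s_i$ are monomials. Consider such an expression with $k=l$, modulo $P_{l-1}$.

We can interchange $s_0$ and $s_1$ by Lemma \ref{Lm:Id}(c), and $s_i$ and $s_{i+1}$ for $i\ge1$ by Lemma \ref{Lm:Id}(b). By (\ref{Eq:Reduce}) we can replace $s_0$ by elements of $\mm_1$, changing only $u$ and $v$. So all the $s_i$ may be taken among the $d$ generators of $\mm_1$. If $l\ge d$, two of them coincide, and we may assume that $s_0=s_1$. The expression then lies in $P_{l-1}$ by Lemma \ref{Lm:Id}(d). This proves (iii).
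\end{proof}

\begin{cor}\label{Cr:Series}
Let $Q$ be a finite Moufang $p$-loop and $n\ge2$. Then $Q_{n+1}$ is the normal subloop generated by $[Q_n,Q]$ and $(Q_{n-1},Q,Q)$. In particular, $Q_{n+1}\le[Q_{n-1},Q]$, and $Q_{2i-1}\le\gamma_i\le Q_i$ for all $i$.
\end{cor}
\begin{proof}
That normal subloop lies in $Q_{n+1}$ by Lemma \ref{Lm:Leading}. In the quotient by it, Lemma \ref{Lm:Span}(i) gives $\mm_{n+1}=\mm_{n+2}=0$, and then $\mm_k=0$ for all $k>n$.
\end{proof}

\section{The weight of an associator}\label{Sc:Weight}

An associator may be nontrivial although its leading term in $\mm$ is zero. We therefore measure associators in a free loop.

Let $Q$ be a finite Moufang $p$-loop and $\pi:F\to Q$ an epimorphism from the free Moufang loop of rank $d$. Put
\[
A_n=(A(F)\cap F_n)\pi.
\]
These are normal subloops of $Q$, and
\[
A_1=A(Q),\qquad A_n\le Q_n,\qquad[A_n,Q]\le A_{n+1},\qquad(Q_a,Q_b,Q_c)\subseteq A_{a+b+c}.
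\]

\begin{lem}\label{Lm:Free}
The image of $A(F)\cap F_n$ in $\mm_n(F)$ is the component of degree $n$ of $\mb(F)$.
\end{lem}
\begin{proof}
By Lemmas \ref{Lm:Id}(b) and \ref{Lm:Span}, $\mm(F)/\mb(F)$ is a Lie ring generated by $d$ elements. It maps onto the graded Lie ring of the free group $F/A(F)$. By the theorem of Magnus and Witt, the latter is free on the images of these generators, so the map is an isomorphism.

Thus $\mb(F)$ is the kernel of $\mm(F)\to\mm(F/A(F))$. In degree $n$, that kernel is the image of $A(F)\cap F_n$.
\end{proof}

Consequently $\pi$ induces a surjection from $\mb(F)$ onto $\bigoplus A_n/A_{n+1}$. It carries $J$ to a trilinear map
\[
j:\mm_a(Q)\times\mm_b(Q)\times\mm_c(Q)\to A_{a+b+c}/A_{a+b+c+1}.
\]
This map is well defined, because an element of the kernel of $\mm_a(F)\to\mm_a(Q)$ has a representative in $F_a\cap\ker\pi$. It is alternating, and $j(x,y,z*x)=j(x,y*x,z)$ by Lemma \ref{Lm:Id}(d).

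Call $n\ge2$ \emph{regular} for $Q$ if $|\mm_n|\le p$ and $\mm_n=\mm_{n-1}*\mm_1$.

\begin{prop}\label{Pr:Key}
Suppose that every $n$ with $m\le n\le\ell$ is regular, and that $2m+d\le\ell+3$. Then $A_{2m+d}=A_{\ell+3}$.
\end{prop}
\begin{proof}
We claim that $j(x,y,z)=0$ whenever $x\in\mm_1$, $y\in\mm_b$, $z\in\mm_c$ and $2m\le b+c\le\ell+1$. Assume that $b\le c$, so that $m\le c\le\ell$, and use induction on $c-b$. If $b=c$ then $y$ and $z$ lie in a cyclic group, and the claim holds.

Let $b<c$ and $\mm_c\ne0$. Then $c>m$, so $\mm_{c-1}$ is cyclic, with a generator $v$ say. The elements $x$ with $v*x\ne0$ form the complement of a proper subgroup of $\mm_1$, so they generate $\mm_1$. It suffices to treat such an $x$, and then $z$ is a multiple of $v*x$.

If $c-b\ge2$ then $j(x,y,v*x)=j(x,y*x,v)=0$ by induction. If $c-b=1$ then $y$ is a multiple of $v$, and $j(x,v,v*x)=0$ by diassociativity. This proves the claim.

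Now let $2m+d\le n\le\ell+2$. By Lemmas \ref{Lm:Span}(iii) and \ref{Lm:Free}, the finite abelian $p$-group $A_n/A_{n+1}$ is generated by iterated commutators of elements $j(x,y,z)$, where $x\in\mm_1$ and $n-d\le b+c\le n-1$. These elements vanish, so $A_n=A_{n+1}$.
\end{proof}

\section{Narrow intervals}\label{Sc:Narrow}

From now on $Q$ is a finite Moufang $p$-loop of coclass at most $r$. We take $d=r+1$ in Section \ref{Sc:Weight}.

\begin{lem}\label{Lm:Lambda}
Given $p$, $r$ and $t\ge2$, there is $s>t$ with the following property. If $A_t=1$, then $|A(Q)|\le p^{t+r}$, $Q_t\le N(Q)$, every $n\ge s$ is regular, and $Q_s$ is a group of class at most two, abelian if $p=2$.
\end{lem}
\begin{proof}
The bound on $|A(Q)|$ follows from (C1), and $(Q_t,Q,Q)\subseteq A_{t+2}=1$. For $i\ge t$ we also have $(Q_{i-1},Q,Q)=1$. So $\mm_{i+1}=\mm_i*\mm_1$, and $Q_{i+1}$ is generated by the commutators $\lc{v,x}$ with $v\in Q_i$.

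Let $\Lambda$ be the $p$-group generated by all left translations, and $\Lambda_1$ the stabilizer of $1$. An element of $\Lambda_1$ commutes with $R_v$ for every $v\in Q_t$, and acts trivially on the group $Q/A(Q)$. It is therefore determined by $|Q:Q_t|$ elements of $A(Q)$. Hence $|\Lambda_1|$ is bounded in terms of $p$, $r$ and $t$.

For $i\ge t$, the set $L(Q_i)=\{L_v;\ v\in Q_i\}$ is a subgroup isomorphic to $Q_i$. Since $L_xL_vL_x^{-1}=L_{x^{-1}vx}$, it is normal in $\Lambda$ and $[L(Q_i),\Lambda]=L(Q_{i+1})$.

Let $k\ge0$ be least with $Q_{t+k}=1$. Then $\Lambda$ has class at least $k$, while $|\Lambda|=|Q||\Lambda_1|\le p^{t+k+r}|\Lambda_1|$. So the coclass of $\Lambda$ is bounded in terms of $p$, $r$ and $t$. Since $L(Q_{t+i})\le\gamma_i(\Lambda)$ for all $i$, Theorem \ref{Th:Groups} completes the proof.
\end{proof}

We now return to the lower central series. Call an index $i$ \emph{narrow} if $|\gamma_i:\gamma_{i+1}|\le p$. Call it \emph{short} if $(\gamma_i,Q,Q)\subseteq\gamma_{i+2}$, and \emph{long} otherwise.

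\begin{lem}\label{Lm:Compare}
Suppose that all indices in $[m,i]$ are narrow, $i\ge2m$ and $\gamma_i\ne1$. Then there is a largest $n=n(i)$ with $Q_n=\gamma_i$. It satisfies $i\le n\le2i$ and $Q_{n+1}=\gamma_{i+1}$. Moreover:
\begin{enumerate}
\item[(i)] if $i$ is short, then $Q_{n+2}=\gamma_{i+2}$ and $\mm_{n+1}=\mm_n*\mm_1$;
\item[(ii)] if $i$ is long and $i+1$ is narrow, then $\mm_{n+1}=0$ and $\mm_{n+2}=J(\mm_n,\mm_1,\mm_1)=\gamma_{i+1}/\gamma_{i+2}$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\gamma_{2m}\le Q_{2m}\le\gamma_m$, so $Q_{2m}$ is one of $\gamma_m,\dots,\gamma_{2m}$ by (C2). If $Q_k=\gamma_j$ with $j$ narrow, then $Q_{k+1}$ is $\gamma_j$ or $\gamma_{j+1}$. Hence $n$ exists and $Q_{n+1}=\gamma_{i+1}$. The bounds on $n$ follow from Corollary \ref{Cr:Series}.

By the same corollary, $Q_{n+2}$ is generated as a normal subloop by $\gamma_{i+2}$ and $(\gamma_i,Q,Q)$. In case (i) it equals $\gamma_{i+2}$, and $\gamma_{i+1}/\gamma_{i+2}$ is generated by commutators. In case (ii) it equals $\gamma_{i+1}$. Then $Q_{n+3}=\gamma_{i+2}$, and Lemma \ref{Lm:Span}(i) gives the description of $\mm_{n+2}$.
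\end{proof}

\begin{prop}\label{Pr:Short}
Given $p$, $r$ and $m$, there is $f_1=f_1(p,r,m)>4m$ with the following property. If all indices in $[m,f_1]$ are narrow and short, then all $i\ge m$ are narrow, $|A(Q)|\le p^{f_1}$, and $\gamma_{f_1}$ is a subgroup of $N(Q)$ of class at most two, abelian if $p=2$.
\end{prop}
\begin{proof}
Put $t=2(4m+1)+d$, take $s$ from Lemma \ref{Lm:Lambda}, and let $f_1=\max(s,t+r)$. We may assume that $\gamma_{2m}\ne1$.

By Lemma \ref{Lm:Compare}, there is $e$ with $0\le e\le2m$ such that $\gamma_i=Q_{i+e}$ for $2m\le i\le f_1+1$. By the same lemma, every $n$ with $4m<n\le f_1$ is regular.

Suppose that every $n$ with $4m<n\le\ell$ is regular, where $\ell\ge f_1$. Proposition \ref{Pr:Key} gives $A_t=A_{\ell+3}\le Q_{\ell+3}$. Thus Lemma \ref{Lm:Lambda} applies to $Q/Q_{\ell+3}$. It shows that $\ell+1$ is regular for this quotient, and hence for $Q$.

By induction, every $n>4m$ is regular, and $A_t\le Q_{\ell+3}$ for all $\ell\ge f_1$. So $A_t=1$. Regularity gives $[Q_n,Q]=Q_{n+1}$ for $n>4m$, and therefore $\gamma_i=Q_{i+e}$ for all $i\ge2m$. In particular, all these indices are narrow. The other assertions follow from Lemma \ref{Lm:Lambda}, since $\gamma_{f_1}\le Q_s$.
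\end{proof}

\begin{lem}\label{Lm:Types}
Suppose that all indices in $[m,i+2]$ are narrow, $i\ge2m$ and $\gamma_{i+2}\ne1$. Then either $i$ and $i+1$ are both short, or $p=2$ and both are long.
\end{lem}
\begin{proof}
Let $n=n(i)$, and let $v$ generate $\mm_n$. Let $u$ generate the next nonzero component of $\mm$. Below, $x$ and $y$ range over $\mm_1$. We use Lemma \ref{Lm:Compare} and the fact that a group is not a union of two proper subgroups.

Suppose that $i$ is short and $i+1$ is long. Then $J(v,x,y)\in\mm_{n+2}=0$, so $J(v*x,x,y)=0$ by Lemma \ref{Lm:Id}(d). Every $x$ thus satisfies $v*x=0$ or $J(u,x,\mm_1)=0$. Each condition defines a proper subgroup of $\mm_1$, a contradiction.

Suppose that $i$ is long and $i+1$ is short. Then $v*x=0$, so $J(v,x,y)*x=0$ by Lemma \ref{Lm:Id}(d). Every $x$ satisfies $J(v,x,\mm_1)=0$ or $u*x=0$, which is again impossible.

Suppose finally that both are long and $p$ is odd. Put $w=J(v,x,y)$. Then $w*x=w*y=0$, so $w*(x*y)=6J(w,x,y)$ by Lemma \ref{Lm:Id}(b). Lemma \ref{Lm:Id}(e) now gives $16J(w,x,y)=0$. Hence, for all $x$ and $y$, one of $J(v,x,y)$ and $J(u,x,y)$ vanishes.

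However, we can choose $x$ with $J(v,x,\mm_1)\ne0\ne J(u,x,\mm_1)$, and then choose $y$ so that neither value vanishes. This is the final contradiction.
\end{proof}

\section{Long intervals in characteristic two}\label{Sc:Two}

In this section $p=2$ and $m\ge3$. Let $E=Q/\Phi(Q)$, regarded as a vector space over $\mathbb F_2$. If $j$ is narrow and $\gamma_j\ne1$, choose $v_j\in\gamma_j\setminus\gamma_{j+1}$. Define maps into $B_j=\gamma_{j+1}/\gamma_{j+2}$, written additively, by
\[
q_j(x)=\lc{v_j,x},\qquad\omega_j(x,y)=(v_j,x,y).
\]
Thus $j$ is long if and only if $\omega_j\ne0$.

\begin{lem}\label{Lm:Forms}
Suppose that all indices in $[m,k+1]$ are narrow, and that $k\ge2m$ is long. For $j=k$ and $j=k+1$, the group $B_j$ is elementary abelian and is generated by the values of $q_j$. The map $q_j$ is a quadratic map on $E$ with polar form $\omega_j$. Identifying $B_k$ with $\mathbb F_2$, we have
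\begin{equation}\label{Eq:Commute}
q_k(x)\,\omega_{k+1}(x,y)=\omega_k(x,y)\,q_{k+1}(x)\qquad\text{for all }x,y\in E.
\end{equation}
\end{lem}
\begin{proof}
Let $n=n(k)$, so $n\ge6$. By Lemma \ref{Lm:Compare} and Corollary \ref{Cr:Series},
\[
\mm_{n+1}=0,\qquad Q_{n+3}\le\gamma_{k+2},\qquad Q_{n+5}\le\gamma_{k+3}.
\]
As $Q_n/Q_{2n}$ embeds in the abelian group $G_n/G_{2n}$, the section $V=\gamma_k/\gamma_{k+3}$ is an abelian group on which $C_G(\sigma)$ acts by automorphisms. Since $v_j^2\in\gamma_{j+1}$, the values of $q_j$ and $\omega_j$ are killed by $2$. Together they generate $B_j$.

By Lemma \ref{Lm:Leading}, $\omega_j$ is bilinear and alternating, and every associator of $v_j$, $x$, $y$ equals $\omega_j(x,y)$ in $B_j$. Moving $v_j$ across $xy$ takes two commutations and three reassociations. Hence
\[
q_j(xy)=q_j(x)+q_j(y)+\omega_j(x,y).
\]
So the value of $q_j$ on a product of generators depends only on the parities of their numbers of occurrences. Thus $q_j$ is a quadratic map on $E$, and its values generate $B_j$.

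For (\ref{Eq:Commute}) it suffices to show that $T_x$ and $R_{x,y}$ commute on $V$. The identity then results from applying $(T_x-1)(R_{x,y}-1)=(R_{x,y}-1)(T_x-1)$ to $v_k$.

Put $\mu=\mu(x,y)$, $g=x^{-\rho}$, $\nu=[\mu,g]$ and $\eta=[\nu,g]$. By diassociativity, $\mu$ commutes with $x$. Since $t_x=x^{-1}g^2$ and $g^\sigma=x^{-1}g$, we obtain
\[
[\mu,t_x]=[\mu,g^2]=\nu^2\eta,\qquad\nu^\sigma=\nu,
\]
and hence also $\eta^\sigma=\eta$.

As $\nu\in G_3$, formula (\ref{Eq:Move}) shows that $\nu-1$ maps $V$ into $B_{k+1}$. That subgroup is fixed by $\nu$ and killed by $2$. So $\nu^2$ acts trivially on $V$.

By (\ref{Eq:Action}), the leading term of $\eta\in G_4$ is $\pm D(x,(y*x)*x)$. For $v\in Q_n$, Lemma \ref{Lm:Id}(d) gives
\[
J(x,(y*x)*x,v)=J(x,y*x,v*x)=0,
\]
because $v*x\in\mm_{n+1}=0$. Hence $v^{-1}\cdot v^\eta\in Q_{n+5}\le\gamma_{k+3}$, and $\eta$ acts trivially on $V$ too.
\end{proof}

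Let $q$ be a quadratic form on $E$ with polar form $\omega\ne0$. We say that $q$ has \emph{type $(x,y)$} if $q(x)=q(y)=\omega(x,y)=1$, and we then put $U=\langle x\rangle$. We say that $q$ has \emph{type $H$}, for a hyperplane $H$, if $q$ vanishes outside $H$, and we then put $U=H$.

\begin{lem}\label{Lm:Quadratic}
Every such $q$ has one of these types. Moreover, $\omega$ vanishes on $U\times U$ and $q$ is nonzero on $U$.

Let $\tilde q$ be a quadratic map on $E$, with polar form $\tilde\omega$, whose values span an $\mathbb F_2$-space $B\ne0$. Suppose that $q(z)\tilde\omega(z,w)=\omega(z,w)\tilde q(z)$ for all $z,w\in E$. Then $\tilde\omega$ vanishes on $U\times U$, and $\tilde q(U)$ spans $B$. If $|B|=2$, then $\tilde\omega\ne0$ and $\tilde q$ has the same type as $q$.
\end{lem}
\begin{proof}
Suppose that $q$ has no type $(x,y)$. A nondegenerate plane is then spanned by $x,y$ with $q(x)=q(y)=0$ and $\omega(x,y)=1$. If $z$ is orthogonal to this plane, then $q(z)=0$, for otherwise $q$ would have type $(x+z,y+z)$. So $q(ax+by+z)=ab$, and $q$ vanishes outside the hyperplane $a=b$.

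Let $q$ have type $H$. For $u\notin H$ and $w\in H$ we have $0=q(u+w)=q(w)+\omega(u,w)$. Thus $q$ is linear on $H$ and equal to $\omega(u,\cdot)$ there. It follows that $\omega$ vanishes on $H\times H$ and that $\omega(u,\cdot)\ne0$.

The hypothesis with $z=u$ now gives $\tilde q(u)=0$ for all $u\notin H$. So the same calculation applies to $\tilde q$, and all the assertions follow.

Let $q$ have type $(x,y)$. The hypothesis gives $\tilde q(x)=\tilde\omega(x,y)=\tilde q(y)$; call this element $b$. It suffices to show that $B=\langle b\rangle$. Factoring out $\langle b\rangle$, we may assume that $b=0$, and must prove that $\tilde q=0$.

The hypothesis gives $\tilde\omega(x,\cdot)=\tilde\omega(y,\cdot)=0$. So replacing $z$ by $z+y$ does not change $\tilde q(z)$, and we may assume that $\omega(z,x)=1$. Then $\tilde q(z)=q(z)\tilde\omega(z,x)=0$.
\end{proof}

\begin{prop}\label{Pr:Long}
Put $k_0=2m$ and $f_2=f_1(2,r+k_0,k_0)+k_0+2$. Suppose that all indices in $[m,f_2]$ are narrow, that $k_0$ is long, and that $\gamma_{f_2}\ne1$. Then the conclusions of Theorem \ref{Th:Main} hold for $Q$ with $f=f_2$.
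\end{prop}
\begin{proof}
Fix a type of $q_{k_0}$, and let $Q^\circ$ be the preimage in $Q$ of the corresponding subspace $U$.

Suppose inductively that all indices in $[m,k+1]$ are narrow, and that $q_{k_0},\dots,q_k$ have nonzero polar forms and this same type. Assume that $\gamma_{k+2}\ne1$, and work in $\bar Q=Q/\gamma_{k+3}$. Lemmas \ref{Lm:Forms} and \ref{Lm:Quadratic} give
\begin{equation}\label{Eq:Chain}
[\gamma_i,\bar Q^\circ]=\gamma_{i+1},\qquad(\gamma_i,\bar Q^\circ,\bar Q^\circ)\subseteq\gamma_{i+2}\qquad\text{for }i\ge k_0.
\end{equation}
Here the first equality is obtained modulo $\gamma_{i+2}$, and then exactly by downward induction.

We claim that $k+2$ is narrow. This is part of the hypothesis if $k+2\le f_2$, so let $k+2>f_2$. By (\ref{Eq:Chain}), $\bar Q^\circ$ has class at least $k+3-k_0$. Its order is at most $2^{k+2+r}$, so its coclass is at most $r+k_0$.

The subloop $\gamma_{k_0}(\bar Q^\circ)$ lies between $\gamma_{k_0}$ and $\gamma_{2k_0-1}$. By (C2), applied in $\bar Q^\circ$, it equals $\gamma_{k_0+e}$ for some $e$ with $0\le e<k_0$. Hence $\gamma_j(\bar Q^\circ)=\gamma_{j+e}$ for all $j\ge k_0$.

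All indices in $[k_0,k+1-e]$ are therefore narrow and short for $\bar Q^\circ$, and $k+1-e\ge f_1(2,r+k_0,k_0)$. By Proposition \ref{Pr:Short}, the index $k+2-e$ is narrow for $\bar Q^\circ$. This proves the claim.

Thus $|B_{k+1}|=2$. By Lemma \ref{Lm:Quadratic}, $q_{k+1}$ has a nonzero polar form and the same type, and the induction continues.

It follows that all $i\ge m$ are narrow and that (\ref{Eq:Chain}) holds in $Q$ itself. As above, $Q^\circ$ has coclass at most $r+k_0$, and $\gamma_j(Q^\circ)=\gamma_{j+e}(Q)$ for $j\ge k_0$ and some $e<k_0$. Proposition \ref{Pr:Short}, applied to $Q^\circ$, gives the remaining conclusions.
\end{proof}

\section{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{Th:Main}]
For $m\ge3$, let $h(m)$ be the larger of $f_1(p,r,2m)+2$ and the number $f_2$ of Proposition \ref{Pr:Long}. Put $m_0=3$ and $m_{j+1}=h(m_j)+1$. We show that $f=m_{r+1}+r$ has the required properties.

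If $\gamma_{h(m_r)}=1$, then $|Q|\le p^f$ by (C1), and we take $Q^\circ=Q$. Assume otherwise. At most $r$ indices are not narrow. So one of the $r+1$ disjoint intervals $[m_j,h(m_j)]$, $0\le j\le r$, consists of narrow indices. Write $m=m_j$.

By Lemma \ref{Lm:Types}, there are two possibilities. If all indices in $[2m,h(m)-1]$ are short, Proposition \ref{Pr:Short} applies, and we take $Q^\circ=Q$. Otherwise $p=2$ and $2m$ is long, and Proposition \ref{Pr:Long} applies. The bound on the index of $\gamma_f$ comes from (C1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Pro}]
Let $Q$ be an infinite pro-$p$ Moufang loop of coclass at most $r$. The series $\gamma_i$ and $Q_n$ are defined by passing to the limit. Below, ``bounded'' means bounded in terms of $p$ and $r$.

Put $n=2f$ and $X=Q_n$. Then $X\le\gamma_f$, so $X$ is a group of class at most two, and its index is bounded. By Theorem \ref{Th:Main}(i) and (C2), every nontrivial closed normal subloop of $Q$ inside $X$ is open.

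\emph{Step 1: $X\cong\mathbb Z_p^e$.} Inner mappings preserve powers. For odd $p$ they act on $X\le N(Q)$ as automorphisms, and for $p=2$ the group $X$ is abelian. In both cases the Frattini subgroup and the derived subgroup of $X$ are normal in $Q$.

Suppose that $X$ is elementary abelian. In each finite quotient of $Q$, the subloop $Q^\circ$ contains the image of $X$ in its nucleus and acts on it through a $p$-group of bounded order. So $Q^\circ$ has bounded class. It also has bounded coclass and bounded index, so $Q$ is finite, a contradiction. Hence $\Phi(X)$ is open, and $X$ is finitely generated.

A nilpotent pro-$p$ group with finite abelianization is finite. So the derived subgroup of $X$ is not open, and must be trivial. The torsion subgroup of $X$ is finite and normal in $Q$, so it is trivial too.

\emph{Step 2: $(X,X,Q)=1$.} This is clear for odd $p$. Let $p=2$. Inner mappings preserve products of the form $vwv$ (Bruck, 1971, Chapter VII). Writing $X$ additively, we get $2((v+w)T_x)=2(vT_x)+2(wT_x)$. So $T_x$ is an automorphism of $X$.

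Now $T_x$ is a pseudo-automorphism of $Q$ with companion $x^{-3}$ (Bruck, 1971, Lemma VII.2.2). That is, $vT_x\cdot(wT_x\cdot x^{-3})=(v\cdot w)T_x\cdot x^{-3}$. Hence $(X,X,x^{-3})=1$, and every element of $Q$ has the form $x^{-3}$.

\emph{Step 3: finiteness.} For each finite quotient of $Q$, choose the group with triality so that $g=1$ whenever $g$, $g^\rho$, $g^{\rho^2}$ all act trivially in (T2). It is the subgroup of the cube of the multiplication group generated by the triples $(L_x^{-1}R_x^{-1},L_x,R_x)$ and their cyclic shifts. Let $G$ be the inverse limit of these $p$-groups.

By Steps 1 and 2, the maps $L_v$ and $R_v$ with $v\in X$ all commute. So $Y=\langle X,X^\rho\rangle$ is abelian. By Lemma \ref{Lm:Span}(i), the group $W=G_{n+1}$ is topologically generated by elements of $Y$ and by the elements $\mu=\mu(v,x)$ with $v\in X$ and $x\in Q$.

Each such $\mu$ centralizes $X$, by Step 2. Since $\tau=\sigma^{\rho^2}$, we also have $\mu^{-1}\mu^\rho=\mu^{-1}\mu^\tau\in Q^{\rho^2}\cap G_n\subseteq Y$. So $\mu^\rho$ centralizes $X$ as well, and therefore $\mu$ centralizes $Y$. Thus $W$ centralizes the closed normal subgroup generated by $Y$. This subgroup contains $W$, so $W$ is abelian.

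In the action (T2), an element of $W$ preserves each coset of $X$ and commutes with all $L_v$, $v\in X$. It therefore acts on that coset as a translation by an element of $X$. Since $W$ is $\rho$-invariant, it follows that $W$ is torsion-free. By Lemma \ref{Lm:Span}(i), $|G:W|$ is bounded and $G$ is generated by $2(r+1)$ elements. Hence $G\rtimes S$ is an extension of a $\mathbb Z_p$-lattice of bounded rank by a finite group of bounded order.

There are finitely many such profinite groups, by the Jordan--Zassenhaus theorem over $\mathbb Z_p$ and the finiteness of the second cohomology groups. Each has finitely many open subgroups of index $6$. Each also has finitely many conjugacy classes of finite subgroups, by the finiteness of the first cohomology groups. So there are finitely many possibilities for $(G,\sigma,\rho)$, and hence for $Q$.

\emph{Step 4: odd primes.} For odd $p$ the normal subloop $A(Q)$ is finite, by Theorem \ref{Th:Main}(iii), so it meets $X$ trivially. Thus $Q$ is a subdirect product of the group $Q/A(Q)$ and the finite loop $Q/X$. Conversely, any subdirect product as in the theorem maps onto a pro-$p$ group of finite coclass with finite kernel, so it has finite coclass.
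\end{proof}

\begin{rem}\label{Rm:Chein}
The exception for $p=2$ in Theorem \ref{Th:Main}(iii) is necessary. Let $\Delta$ be dihedral of order $2^k\ge8$, and let $Q=M(\Delta,2)$ be its Chein double (Chein, 1978). Then $|Q|=2^{k+1}$, $|Q:\gamma_2|=8$, and $Q$ contains the subgroup $\Delta$ of class $k-1$. So $Q$ has coclass $2$. But $A(Q)=[\Delta,\Delta]$ has order $2^{k-2}$, and $N(Q)=Z(\Delta)$ has order $2$.

Nonassociative loops of bounded coclass and arbitrarily large order exist for every prime. For instance, take the direct product of a fixed nonassociative Moufang $p$-loop with groups of maximal class.
\end{rem}

\begin{rem}
The proof uses Theorem \ref{Th:Groups} and does not reprove it. The bound $f(p,r)$ comes from $r+1$ iterations of the function $h$, and we have not tried to optimize it. We do not know whether $Q^\circ$ can always be chosen of index at most $2$.
\end{rem}

\end{document}
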